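\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rS}{{\rm S}}
\newcommand{\rR}{{\rm R}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fm}{{\mathfrak M}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Overlapping Resonances via a Damped Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum system with $N$ levels interacts, with strength $\lambda$, with a thermal Bose field, and its level spacing $\sigma$ is much smaller than $\lambda^2$. Merkli and Song expanded the joint dynamics in resonances and found relaxation on two time scales, $1/\lambda^2$ and $\lambda^2/\sigma^2$. We give a short proof of their theorem under the same hypotheses. A norm convergent Dyson series and a spectral projection of one bounded operator reduce the dynamics to a matrix which is jointly analytic in $\sigma$ and $\lambda$. The resonances are then found by linear algebra. The argument sharpens the error terms, and it shows that the slow resonances are simple even when they coincide to leading order.
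\end{abstract}

\section{Introduction and main results}

The subject of this paper is a finite quantum system in contact with an infinitely extended free Bose field at inverse temperature $\beta$. Since the work of Jak\v si\'c and Pillet \cite{JP,JP1}, the relaxation of such systems has been described by resonances, the complex eigenvalues of a deformed Liouville operator; see also \cite{MSB}. Usually the coupling constant $\lambda$ is taken small compared with the level spacing $\sigma$. In the opposite situation the resonances overlap. This regime was treated for a spin in a Fermi field by Merkli and Starr \cite{MSt}, and for $N$ levels in a Bose field by Merkli and Song \cite{MS}. Our purpose is to give a simpler proof of the main result of the latter paper, \cite[Theorem 1.1]{MS}.

We use the model and the notation of \cite{MS}. The Hilbert space is $\cH=\cH_\rS\otimes\cH_\rR$, where $\cH_\rS=\mathbb C^N\otimes\mathbb C^N$ and $\cH_\rR$ is the symmetric Fock space over $\fh=L^2(\mathbb R\times S^2,\dd u\,\dd\vartheta)$, with vacuum $\Omega_\rR$ and number operator $\hat N$. Scalar products are linear in the second argument. To $f\in L^2(\mathbb R^3)$, written in polar coordinates, one associates
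\begin{equation}\label{glue}
f_\beta(u,\vartheta)=\frac{u\,f(u,\vartheta)}{\sqrt{1-\e^{-\beta u}}}\quad(u>0),\qquad
f_\beta(-u,\vartheta)=\e^{-\beta u/2}\,\overline{f_\beta(u,\vartheta)}.
\end{equation}
The second relation then holds for both signs of $u$. Put $\Phi(f_\beta)=\frac1{\sqrt2}(a^*(f_\beta)+a(f_\beta))$. The algebra of observables $\fm$ is the weakly closed span of the operators $A_\rS\otimes\one\otimes\e^{\ii\Phi(f_\beta)}$, with $A_\rS$ an $N\times N$ matrix and $f_\beta\in\fh$.

Let $H_\rS$ and $G$ be hermitian matrices and let $\{\varphi_a\}$ be an orthonormal basis with $G\varphi_a=g_a\varphi_a$. Matrix elements and complex conjugation refer to this basis, and $\varphi_{a,b}=\varphi_a\otimes\varphi_b$. We write $G_1=G\otimes\one$ and $G_2=\one\otimes G$. Given a form factor $g\in L^2(\mathbb R^3)$, the dynamics is $\alpha^t_{\sigma,\lambda}(A)=\e^{\ii tL}A\e^{-\ii tL}$, where
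\begin{gather*}
L=L_0+\lambda V,\qquad L_0=\sigma L_\rS+L_\rR,\qquad V=G_1\otimes\Phi(g_\beta),\\
L_\rS=H_\rS\otimes\one-\one\otimes\overline{H_\rS},\qquad L_\rR=\dd\Gamma(u).
\end{gather*}
The reference vector is $\Omega=\Omega_\rS\otimes\Omega_\rR$, with $\Omega_\rS=N^{-1/2}\sum_a\varphi_{a,a}$. It satisfies $L_0\Omega=0$ and $G_1\Omega=G_2\Omega$.

For real $\zeta$, let $U_\zeta$ be the second quantization of the translation $f(u,\vartheta)\mapsto f(u+\zeta,\vartheta)$. We call a vector $\psi$ {\em analytic} if $\zeta\mapsto U_\zeta\psi$ extends analytically to $|\zeta|<\theta_0$, where $\theta_0$ is fixed by the first assumption.

\medskip
{\bf Assumption A1.} (Analyticity) For some $\theta_0>0$, the one-particle vector $g_\beta\in\fh$ is analytic.

\medskip
{\bf Assumption A2.} (Ultraviolet decay) For some $\epsilon>0$, the function $\e^{(1/2+\epsilon)\beta|k|}g(k)$ is square integrable.

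\medskip
The other two assumptions concern the numbers
\begin{gather}
\delta_{a,b}=-\tfrac12(g_a^2-g_b^2)\ip{g}{|k|^{-1}g}+\tfrac{\ii\pi}{2}(g_a-g_b)^2\xi(0),\label{delta}\\
\xi(0)=\lim_{\nu\downarrow0}\frac1\pi\int_{\mathbb R^3}\coth\Big(\frac{\beta|k|}2\Big)|g(k)|^2\frac{\nu}{|k|^2+\nu^2}\,\dd^3k.\nonumber
\end{gather}

{\bf Assumption A3.} (Non-degeneracy) No two of the nonzero $\delta_{a,b}$ coincide.

\medskip
{\bf Assumption A4.} (Fermi Golden Rule) If $a\ne b$, then $\im\delta_{a,b}>0$ and $[H_\rS]_{a,b}\neq0$.

\medskip
We take for granted the standard facts which set up the model. The operator $L$ is essentially self-adjoint on $\Dom(L_0)\cap\Dom(V)$, the maps $\alpha^t_{\sigma,\lambda}$ are automorphisms of $\fm$, and the coupled equilibrium (KMS) state $\omega_{\beta,\sigma,\lambda}$ is normal and invariant \cite{DJP}. The vector $\Omega$ is separating, that is, $\fm'\Omega$ is dense \cite{AW}. No result from the resonance theory of open systems is used.

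For $a\neq b$ define
\begin{align}
\eta_{a,b}={}&\lambda^2\delta_{a,b}+\sigma\big([H_\rS]_{a,a}-[H_\rS]_{b,b}\big)+\frac{\sigma^2}{\lambda^2}z_{a,b},\nonumber\\
z_{a,b}={}&-\sum_{c\ne a}\frac{|[H_\rS]_{a,c}|^2}{\delta_{c,b}-\delta_{a,b}}-\sum_{c\ne b}\frac{|[H_\rS]_{b,c}|^2}{\delta_{a,c}-\delta_{a,b}},\label{zab}
\end{align}
and let $T$ be the real symmetric matrix with
\begin{equation}\label{T}
[T]_{a,b}=-\frac{\im\delta_{a,b}}{|\delta_{a,b}|^2}|[H_\rS]_{a,b}|^2\quad(a\ne b),\qquad [T]_{a,a}=-\sum_{b\neq a}[T]_{a,b}.
\end{equation}
Since $\ip{x}{Tx}=\sum_{a<b}|[T]_{a,b}|\,|x_a-x_b|^2$, A4 implies that the eigenvalues of $T$ satisfy $0=\xi_1<\xi_2\le\dots\le\xi_N$. Finally, $\mathcal S_0$ is the set of functionals $\omega_0=\ip{\Psi}{\,\cdot\,\Omega}$ with $\Psi$ analytic, and $\fm_0$ is the set of $A\in\fm$ with $A\Omega$ analytic.

\begin{thm}[Resonance expansion of Merkli and Song]\label{main}
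Suppose that A1--A4 hold. There are constants $\lambda_0,\gamma,C>0$ and $\theta\in(0,\theta_0)$, and for each $0<|\lambda|<\lambda_0$ there is a $\sigma_0>0$, with the following property. If $0\le\sigma<\sigma_0$, then for all $\omega_0=\ip{\Psi}{\,\cdot\,\Omega}\in\mathcal S_0$, $A\in\fm_0$ and $t\ge0$,
\begin{equation}\label{exp}
\begin{split}
\omega_0\big(\alpha^t_{\sigma,\lambda}(A)\big)={}&\omega_0(\one)\,\omega_{\beta,\sigma,\lambda}(A)+\sum_{a=2}^N\e^{\ii t\varepsilon_a}\chi_a(A)\\
&+\sum_{a\ne b}\e^{\ii t\varepsilon_{a,b}}\chi_{a,b}(A)+\mathcal R_t(A),
\end{split}
\end{equation}
where $|\mathcal R_t(A)|\le C\e^{-\gamma t}\|U_{-\ii\theta}\Psi\|\,\|U_{\ii\theta}A\Omega\|$. The linear functionals $\chi_a,\chi_{a,b}$ are determined by $\sigma,\lambda,\omega_0$ and are independent of $t$. The resonances depend only on $\sigma,\lambda$, have imaginary parts less than $\gamma$, and satisfy
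\begin{equation}\label{res}
\varepsilon_{a,b}=\eta_{a,b}+O\Big(\sigma^2+\frac{\sigma^3}{\lambda^4}\Big),\qquad
\varepsilon_a=2\ii\frac{\sigma^2}{\lambda^2}\xi_a+O\Big(\sigma^2+\frac{\sigma^3}{\lambda^4}\Big),
\end{equation}
with constants independent of $\sigma$ and $\lambda$. If the $\xi_a$ are distinct, one can take $\sigma_0=c\lambda^2$ with $c>0$ independent of $\lambda$.
\end{thm}

{\bf Discussion.} 1. The theorem contains \cite[Theorem 1.1]{MS}, together with the formulas for the resonances which accompany it. The factor $\omega_0(\one)$ equals one for states and is not written there. In \cite{MS} the vector $\Psi$ obeys an additional domain condition, and the error in \eqref{res} is $O(\sigma^2/|\lambda|)+O_\lambda(\sigma^3)$, with an unspecified dependence on $\lambda$ in the last term.

2. A Jordan block would put powers of $t$ into \eqref{exp}. The resonances are stated to be simple in \cite[Theorem 2.5]{MS}, but the calculation given there separates the $\varepsilon_a$ only if the $\xi_a$ are distinct. This does not follow from A1--A4: if $|[H_\rS]_{a,b}|^2=|\delta_{a,b}|^2/\im\delta_{a,b}$ for $a\neq b$, then $\xi_2=\dots=\xi_N=N$. Proposition \ref{simple} covers such cases. It is not needed when the $\xi_a$ are distinct.

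\medskip
{\bf Comparison with earlier proofs.} The proof in \cite{MS} writes the dynamics as an integral of a deformed resolvent over an infinite line. This formula is justified by a complex interpolation involving the modular operator and by weighted resolvent estimates. The exact reduced dynamics at $\sigma=0$ and a bound on the shifted line integral are imported from \cite{MSB}. A Feshbach map then controls the reduced resolvent, of size $\lambda^{-2}$, in the perturbation theory in $\sigma$. We know of no other proof. The later paper \cite{MSoB} applies the resolvent method to a three-level model. The expansions in \cite{KM,M} need less regularity, but they rest on limiting absorption principles and have polynomially decaying remainders.

None of these steps occurs below. We stay in the time domain, where the deformation produces a factor $\e^{-\theta t\hat N}$. It makes the Dyson series converge in norm to a semigroup $S(t)$ which is entire in $(\sigma,\lambda)$. The remainder bound is the spectral gap of the bounded operator $S(1)$. What is left is an $N^2\times N^2$ matrix, and its perturbation theory is regular in the variable $\sigma/\lambda^2$.

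Several ingredients come from earlier work. The translation deformation and the generator annihilating $\Omega$ are due to Jak\v si\'c and Pillet \cite{JP,JP1}. Our matrix is a version of the quasi-energy operator of \cite{H,JP}. Dyson expansions combined with discrete time steps are used in \cite{DK}, and deformed propagators appear in \cite[Section 7.2]{BJM} and \cite{BPMS}. The ratio $\sigma/\lambda^2$ serves as a parameter in the two-level examples of \cite{MSt,MS}, and the second order algebra leading to $z_{a,b}$ and $T$ is that of \cite{MS}. The idea in Proposition \ref{simple} is borrowed from the trace test of numerical algebraic geometry \cite{SVW,LRS}. A similar growth argument proves the Motzkin--Taussky theorem in \cite[Chapter II]{Kato}.

\section{Resonances and dynamics}

\subsection{Semigroup representation}

Set $h=\e^{-\beta u}g_\beta$. For $\theta>0$, let $Y=U_{\ii\theta}$, a positive, injective self-adjoint operator, and let $y$ be its restriction to $\fh$. If $\theta<\theta_0$, analytic vectors lie in $\Dom(Y)\cap\Dom(Y^{-1})$. Assumptions A1 and A2 enter our argument only through the following fact, proved in Appendix \ref{app}.

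\begin{prop}\label{ff}
There is a $\theta\in(0,\theta_0)$ such that $g_\beta$ and $h$ belong to $\Dom(y)\cap\Dom(y^{-1})$.
\end{prop}

We fix this $\theta$ and define, for $t\ge0$ and complex $\sigma,\lambda$,
\begin{align}
Z(t)&=\e^{\ii tL_0}\e^{-\theta t\hat N},\nonumber\\
I_\theta&=\tfrac1{\sqrt2}\big[(G_1-G_2)\otimes a^*(yg_\beta)+G_1\otimes a(y^{-1}g_\beta)-G_2\otimes a(y^{-1}h)\big],\nonumber\\
S(t)&=\sum_{n\ge0}(\ii\lambda)^n\int Z(r_0)I_\theta Z(r_1)\cdots I_\theta Z(r_n)\,\dd r_1\cdots\dd r_n.\label{dyson}
\end{align}
The integrals are strong integrals over $r_0,\dots,r_n\ge0$ with $r_0+\dots+r_n=t$.

The operator $I_\theta(\hat N+1)^{-1/2}$ is bounded, and $\sup_{n\geq0}\sqrt{n+1}\,\e^{-\theta rn}\le1+(\theta r)^{-1/2}$. Hence $\|Z(r)\|\le C$ and $\|I_\theta Z(r)\|\le Cr^{-1/2}$ for $r>0$ and $\sigma$ in bounded sets. The $n$-th term of \eqref{dyson} thus has norm at most
\[
C^{n+1}|\lambda|^n\int\frac{\dd r_1\cdots\dd r_n}{\sqrt{r_1\cdots r_n}}=C\,\frac{(C|\lambda|\sqrt{\pi t})^n}{(n/2)!}.
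\]
It follows that $S(t)$ is a bounded operator, entire in $(\sigma,\lambda)$, locally bounded in $(t,\sigma,\lambda)$, and that $S(t)\to\one$ strongly as $t\downarrow0$. Sorting the interaction times in $S(t+t')$ into those before and those after $t$ gives $S(t+t')=S(t)S(t')$. The series also gives $S(t)=Z(t)+\ii\lambda\int_0^tS(t-r)I_\theta Z(r)\,\dd r$. Differentiating at $t=0$, we see that the generator of $S$ acts on $\Dom(L_\rR)\cap\Dom(\hat N)$ as $\ii K$, where
\[
K=L_0+\ii\theta\hat N+\lambda I_\theta.
\]
Note that $K\Omega=0$.

\begin{thm}\label{rep}
Let $\sigma,\lambda$ be real, $\Psi\in\Dom(Y^{-1})$, $A\in\fm$ and $A\Omega\in\Dom(Y)$. Then for $t\geq0$,
\begin{equation}\label{repeq}
\ip{\Psi}{\alpha^t_{\sigma,\lambda}(A)\Omega}=\ip{Y^{-1}\Psi}{S(t)\,YA\Omega}.
\end{equation}
\end{thm}

\noindent{\bf Proof.} We show that the two sides have the same Dyson series. Let $\cD$ be the space of vectors with finitely many particles. Cutoffs in $\hat N$ commute with $Y$, so we may assume that $\Psi$ has at most $m$ particles.

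{\em Step 1.} Put $V'=\frac1{\sqrt2}G_2\otimes(a^*(g_\beta)+a(h))$ and $I=V-V'$, so that $V'\Omega=V\Omega$. The substitution $u\to-u$ and \eqref{glue} give $\ip{h}{f_\beta}=\ip{f_\beta}{g_\beta}$. Therefore $V'$ commutes on $\cD$ with every $A_\rS\otimes\one\otimes\Phi(f_\beta)^n$. Summing the exponential series, which converges on $\cD$, we get
\begin{equation}\label{comm}
\ip{\phi}{BV\Omega}=\ip{V'^*\phi}{B\Omega},\qquad\phi\in\cD,
\end{equation}
for $B=A_\rS\otimes\one\otimes\e^{\ii\Phi(f_\beta)}$. Both sides are linear and weakly continuous in $B$, so \eqref{comm} holds for all $B\in\fm$.

{\em Step 2.} For $\phi\in\cD\cap\Dom(L_0)$ we have $\partial_r\,\e^{-\ii rL}\e^{\ii rL_0}\phi=-\ii\lambda\e^{-\ii rL}V\e^{\ii rL_0}\phi$. The integrated identity, and hence this one, extends to all $\phi\in\cD$, because $V$ is bounded on each particle sector. Put $\psi(r)=\alpha^r_{\sigma,\lambda}(A)\Omega$ and $\phi_r=\e^{-\ii(t-r)L_0}\phi$. Then $\ip{\phi_r}{\psi(r)}=\ip{\e^{-\ii rL}\phi_r}{A\e^{-\ii rL}\Omega}$, and by \eqref{comm}
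\[
\partial_r\ip{\phi_r}{\psi(r)}=\ii\lambda\ip{V\phi_r}{\psi(r)}-\ii\lambda\ip{\phi_r}{\alpha^r_{\sigma,\lambda}(A)V\Omega}=\ii\lambda\ip{I^*\phi_r}{\psi(r)}.
\]
Integrate over $[0,t]$ and iterate, starting from $\phi=\Psi$. Since $\|\psi(r)\|\le\|A\|$, the remainder after $n$ steps is at most $\|A\|\,\|\Psi\|(C|\lambda|t)^n\sqrt{(m+n)!}/n!$, which tends to zero. Thus
\begin{equation}\label{undeformed}
\ip{\Psi}{\psi(t)}=\sum_{n\ge0}(\ii\lambda)^n\int\ip{\Psi}{\e^{\ii r_0L_0}I\e^{\ii r_1L_0}\cdots I\e^{\ii r_nL_0}A\Omega}\,\dd r_1\cdots\dd r_n,
\end{equation}
where the $n$-th term involves only the part of $A\Omega$ with at most $m+n$ particles.

{\em Step 3.} After Fourier transformation in $u$, the operator $Y$ multiplies by $\e^{-\theta\sum_j\tau_j}$, while $\e^{\ii rL_\rR}$ shifts each dual variable $\tau_j$ by $r$. Together with Proposition \ref{ff}, this shows that $\e^{\ii rL_0}$ and $I$ preserve $\cD\cap\Dom(Y)$, and that on this space
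\begin{equation}\label{inter}
Y\e^{\ii rL_0}=Z(r)Y,\qquad YI=I_\theta Y.
\end{equation}
In each term of \eqref{undeformed}, write $\ip{\Psi}{\,\cdot\,}=\ip{Y^{-1}\Psi}{Y\,\cdot\,}$ and move $Y$ to the right. The result is \eqref{repeq}. \qed

\subsection{Reduction to a matrix}

Let $P:\cH\to\cH_\rS$ take the vacuum component, so that $P^*x=x\otimes\Omega_\rR$, and set $\gamma=\frac34\theta$.

\begin{prop}\label{red}
On a polydisc $\cU$ centered at $(\sigma,\lambda)=(0,0)$ there are analytic families of bounded operators $E:\cH_\rS\to\cH$, $F:\cH\to\cH_\rS$ and $M:\cH_\rS\to\cH_\rS$ such that
\begin{gather}
FE=\one,\qquad S(t)E=E\e^{\ii tM},\qquad FS(t)=\e^{\ii tM}F,\label{EF}\\
\|S(t)-E\e^{\ii tM}F\|\le C\e^{-\gamma t},\label{gap}
\end{gather}
uniformly on $\cU$ and for $t\geq0$. The matrix $M$ is even in $\lambda$, and its eigenvalues have imaginary parts less than $\gamma$. Moreover,
\begin{equation}\label{eig}
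Kx=\mu x,\quad\im\mu<\gamma\qquad\Longrightarrow\qquad x=EPx,\quad MPx=\mu Px.
\end{equation}
\end{prop}

\noindent{\bf Proof.} At $\sigma=\lambda=0$, the operator $S(1)=\e^{\ii L_\rR}\e^{-\theta\hat N}$ is the identity on $\Ran P^*$ and has norm $\e^{-\theta}$ on the orthogonal complement. So on a small polydisc $\cU$, the resolvent of $S(1)$ is analytic and uniformly bounded on the circle $|z|=\e^{-\gamma}$. Let $\Pi$ be the Riesz projection for the spectrum outside this circle. It is analytic and equals $P^*P$ at the origin, so it has rank $N^2$. It commutes with every $S(t)$, and for integers $n\geq0$,
\[
S(n)(\one-\Pi)=\frac1{2\pi\ii}\oint_{|z|=\e^{-\gamma}}z^n(z-S(1))^{-1}\dd z=O(\e^{-\gamma n}).
\]
As $S(t)$ is bounded for $0\le t\le1$, we get $\|S(t)(\one-\Pi)\|\le C\e^{-\gamma t}$.

Shrinking $\cU$, we can define $E=\Pi P^*(P\Pi P^*)^{-1}$ and $F=P\Pi$. Then $FE=\one$, and $EF=\Pi$ because $\Pi$ has rank $N^2$. Hence $FS(t)E$ is a continuous matrix semigroup, which we write as $\e^{\ii tM}$. This gives \eqref{EF}, \eqref{gap} and the bound on the eigenvalues. In the identity $\ii M\int_0^1FS(t)E\,\dd t=FS(1)E-\one$, the integral equals $\one$ at the origin, so $M$ is analytic near it.

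Replacing $\lambda$ by $-\lambda$ conjugates $S(t)$ and $\Pi$ by $(-1)^{\hat N}$. Since $P(-1)^{\hat N}=P$, this leaves $M$ unchanged. Finally, a vector $x$ as in \eqref{eig} satisfies $S(t)x=\e^{\ii t\mu}x$ with $|\e^{\ii\mu}|>\e^{-\gamma}$. So $\Pi x=x$ and $Fx=Px$, and \eqref{eig} follows. \qed

We take $\cU$ so small that $|\sigma|\,\|L_\rS\|<\gamma$ and $|\lambda^2\delta_{a,b}|<\gamma$ on it. Applying \eqref{eig} to $\Omega$, and for $\lambda=0$ to the eigenvectors of $L_\rS$ tensored with $\Omega_\rR$, we obtain
\begin{equation}\label{easy}
M\Omega_\rS=0,\qquad E\Omega_\rS=\Omega,\qquad M(\sigma,0)=\sigma L_\rS.
\end{equation}

\subsection{Resonances at $\sigma=0$}

Define the diagonal matrix $\Lambda$ by $\Lambda\varphi_{a,b}=\delta_{a,b}\varphi_{a,b}$. By A3 and A4, its eigenprojections are $Q_{a,b}=|\varphi_{a,b}\rangle\langle\varphi_{a,b}|$ for $a\ne b$, and the projection $Q_0$ onto the span of the $\varphi_{a,a}$. From
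\begin{equation}\label{LS}
\ip{\varphi_{a,b}}{L_\rS\varphi_{c,d}}=[H_\rS]_{a,c}\,1_{b=d}-\overline{[H_\rS]_{b,d}}\,1_{a=c}
\end{equation}
we see that each eigenprojection $Q$ satisfies $QL_\rS Q=\rho Q$ with a scalar $\rho$. Namely, $\rho=[H_\rS]_{a,a}-[H_\rS]_{b,b}$ for $Q_{a,b}$, and $\rho=0$ for $Q_0$.

\begin{thm}[Form of $M$]\label{form}
There is an analytic matrix function $R$ on $\cU$ such that
\begin{equation}\label{M}
M(\sigma,\lambda)=\lambda^2\Lambda+\sigma L_\rS+\sigma\lambda^2R(\sigma,\lambda),
\end{equation}
and $QR(0,\lambda)Q=0$ for every eigenprojection $Q$ of $\Lambda$.
\end{thm}

\noindent{\bf Proof.} {\em Step 1: the value at $\sigma=0$.} As for any field with a linear source, the eigenvectors we need are coherent states. On $\varphi_{a,b}\otimes\cH_\rR$ we have $K=\dd\Gamma(u+\ii\theta)+\lambda a^*(f)+\lambda a(f')$, where
\[
f=\tfrac1{\sqrt2}(g_a-g_b)\,yg_\beta,\qquad f'=\tfrac1{\sqrt2}\,y^{-1}(g_ag_\beta-g_bh).
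\]
Let $v=-\lambda(u+\ii\theta)^{-1}f$ and $x=\varphi_{a,b}\otimes\sum_n a^*(v)^n\Omega_\rR/n!$. Since $v,uv\in\fh$, the vector $x$ lies in $\Dom(L_\rR)\cap\Dom(\hat N)$. We have $\dd\Gamma(u+\ii\theta)x=-\lambda a^*(f)x$ and $a(f')x=\ip{f'}{v}x$. Thus $Kx=\mu x$ with $\mu=-\lambda^2\ip{f'}{(u+\ii\theta)^{-1}f}$.

The Laplace transform in $r$ of the first relation in \eqref{inter} gives, for $w\in\{g_\beta,h\}$,
\[
\ip{y^{-1}w}{(u+\ii\theta)^{-1}yg_\beta}=\lim_{\nu\downarrow0}\ip{w}{(u+\ii\nu)^{-1}g_\beta}.
\]
For $u>0$, the difference and the sum of $|g_\beta(u,\vartheta)|^2$ and $|g_\beta(-u,\vartheta)|^2$ are $u^2|g|^2$ and $u^2|g|^2\coth(\beta u/2)$. So for $w=g_\beta$ the limit is $\kappa=\ip{g}{|k|^{-1}g}-\ii\pi\xi(0)$. For $w=h$ it is $-\bar\kappa$, by the substitution $u\to-u$. Therefore
\[
\mu=-\tfrac12\lambda^2(g_a-g_b)(g_a\kappa+g_b\bar\kappa)=\lambda^2\delta_{a,b}.
\]
As $Px=\varphi_{a,b}$, \eqref{eig} yields $M(0,\lambda)=\lambda^2\Lambda$. By \eqref{easy}, the function $M-\lambda^2\Lambda-\sigma L_\rS$ now vanishes on both axes. It is even in $\lambda$, so its Taylor series is divisible by $\sigma\lambda^2$. This proves \eqref{M}.

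{\em Step 2: the derivative at $\sigma=0$.} We use the Feynman--Hellmann argument. A dot denotes $\partial_\sigma$ at $\sigma=0$, and $\delta$ is the eigenvalue of $\Lambda$ belonging to $Q$. At $\sigma=0$, the projection $Q$ commutes with $Z(r)$ and $I_\theta$, hence with $S(1)$, $E$ and $F$. Since $\dot Z(r)=\ii rL_\rS Z(r)$, the series \eqref{dyson} gives $Q\dot S(1)Q=\ii\rho S(1)Q$. Differentiate $\e^{\ii M}=FS(1)E$ and multiply by $Q$ on both sides. By \eqref{EF},
\[
\ii\e^{\ii\lambda^2\delta}Q\dot MQ=\e^{\ii\lambda^2\delta}Q(\dot FE+F\dot E)Q+FQ\dot S(1)QE.
\]
The first term on the right vanishes because $FE=\one$, and the second equals $\ii\rho\,\e^{\ii\lambda^2\delta}Q$. So $Q\dot MQ=QL_\rS Q$, which means $QR(0,\lambda)Q=0$. \qed

\subsection{Resonances for $\sigma>0$}

Put $\sigma=\lambda^2s$. By \eqref{M}, $M=\lambda^2B(s,\lambda)$, where
\[
B(s,\lambda)=\Lambda+sX,\qquad X=L_\rS+\lambda^2R(\lambda^2s,\lambda).
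\]
For small $\lambda_0$, the matrix $B$ is analytic in $|s|<1$, $|\lambda|<\lambda_0$, {\em including $\lambda=0$}. Theorem \ref{form} gives, uniformly in this region,
\begin{equation}\label{X}
X=L_\rS+O(\lambda^2),\qquad QXQ=\rho Q+O(\lambda^4s).
\end{equation}
From now on $\lambda$ is real, and we decrease $\lambda_0$ when necessary.

\begin{prop}[Location of the resonances]\label{loc}
There is a $c>0$ such that for $0<s<c$ and $|\lambda|<\lambda_0$, the eigenvalues of $B(s,\lambda)$, counted with algebraic multiplicity, are
\begin{align}
&\delta_{a,b}+s\big([H_\rS]_{a,a}-[H_\rS]_{b,b}\big)+s^2z_{a,b}+O(s^2\lambda^2+s^3),&&a\ne b,\label{fast}\\
&2\ii s^2\xi_a+O(s^2\lambda^2+s^3),&&1\le a\le N.\label{slow}
\end{align}
The eigenvalues \eqref{fast} are simple, and so is \eqref{slow} whenever $\xi_a$ is a simple eigenvalue of $T$. All of them, except \eqref{slow} with $a=1$, have positive imaginary part.
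\end{prop}

\noindent{\bf Proof.} Let $Q$ be the eigenprojection of $\Lambda$ for $\delta$ and let $\bar Q=\one-Q$. The Riesz projection of $B$ for its eigenvalues near $\delta$ is $Q+O(s)$. Its range is therefore the graph of a map $J:\Ran Q\to\Ran\bar Q$ with $J=O(s)$, and $B(Q+J)=(Q+J)B_Q$ for a matrix $B_Q$ on $\Ran Q$ which has precisely these eigenvalues. The $Q$ component of this equation is $B_Q=\delta+sQX(Q+J)$. The $\bar Q$ component then gives $(\Lambda-\delta)J=-s\bar QXQ+O(s^2)$. With \eqref{X} we obtain
\[
B_Q=\delta+s\rho-s^2\,QL_\rS\bar Q(\Lambda-\delta)^{-1}\bar QL_\rS Q+O(s^2\lambda^2+s^3).
\]
For $Q=Q_{a,b}$ this is \eqref{fast}, by \eqref{LS} and \eqref{zab}. For $Q=Q_0$, the coefficient of $s^2$ has the off-diagonal entries
\[
|[H_\rS]_{a,b}|^2\big(\delta_{a,b}^{-1}+\delta_{b,a}^{-1}\big)=2\ii[T]_{a,b}
\]
in the basis $\{\varphi_{a,a}\}$, because $\delta_{b,a}=-\overline{\delta_{a,b}}$. Its rows sum to zero, because $L_\rS\Omega_\rS=0$. Thus $B_{Q_0}=s^2(2\ii T+O(\lambda^2+s))$. A small perturbation moves the eigenvalues of the normal matrix $2\ii T$ by at most the norm of the perturbation, and this gives \eqref{slow}. The last two assertions follow from A3, A4 and $\xi_a>0$ for $a\geq2$, if $c$ and $\lambda_0$ are small. \qed

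\begin{prop}[Simplicity of the resonances]\label{simple}
For each $|\lambda|<\lambda_0$ there is an $s_0\in(0,c]$ such that all eigenvalues of $B(s,\lambda)$ are simple for $0<s<s_0$.
\end{prop}

\noindent{\bf Proof.} Let $D(s,\lambda)$ be the discriminant of the characteristic polynomial of $B(s,\lambda)$. We claim that $D(\cdot,0)\not\equiv0$. Otherwise $\det(z-\Lambda-sL_\rS)$ has a repeated factor over $\mathbb C(s)$. By Gauss's lemma it is then divisible by $q^2$, for some $q\in\mathbb C[z,s]$ which is monic and of positive degree in $z$. For each $s$, every root of $q(\cdot,s)$ is a multiple eigenvalue of $\Lambda+sL_\rS$.

The sum $\tau(s)$ of these roots is a polynomial in $s$. Each root is bounded by $\|\Lambda\|+|s|\,\|L_\rS\|$, so $\tau$ has degree at most one. On the other hand, by Proposition \ref{loc}, a multiple eigenvalue for small $s>0$ must have the form $2\ii s^2\xi_a+O(s^3)$ with $a\ge2$. Hence $\tau(s)=O(s^2)$ and $\im\tau(s)>0$ for small $s>0$. No polynomial of degree at most one has both properties, and the claim follows.

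Choose $s_*\in(0,1)$ with $D(s_*,0)\ne0$, and $\lambda_0$ so small that $D(s_*,\lambda)\neq0$ for $|\lambda|<\lambda_0$. For each such $\lambda$, the analytic function $D(\cdot,\lambda)$ on the unit disc is not identically zero. So its zeros do not accumulate at $s=0$. \qed

\subsection{Proof of Theorem \ref{main}}

Take $\sigma_0=\lambda^2s_0$. If the $\xi_a$ are distinct, Proposition \ref{loc} allows $s_0=c$. Theorem \ref{rep} and \eqref{gap} give, for all $\Psi\in\Dom(Y^{-1})$ and $A\in\fm_0$,
\begin{equation}\label{almost}
\ip{\Psi}{\alpha^t_{\sigma,\lambda}(A)\Omega}=\ip{Y^{-1}\Psi}{E\e^{\ii tM}F\,YA\Omega}+\mathcal R_t(A),
\end{equation}
with the stated bound on $\mathcal R_t(A)$.

Let $0<\sigma<\sigma_0$. Denote by $\varepsilon_{a,b}$ and $\varepsilon_a$ the numbers \eqref{fast} and \eqref{slow} multiplied by $\lambda^2$. They are the eigenvalues of $M$, so their imaginary parts are less than $\gamma$, and substituting $s=\sigma/\lambda^2$ gives \eqref{res}. They are simple, so $\e^{\ii tM}=\sum_j\e^{\ii t\varepsilon_j}\pi_j$ with rank one projections $\pi_j$, where $j$ runs over the labels $a$ and $(a,b)$. The main term in \eqref{almost} is thus $\sum_j\e^{\ii t\varepsilon_j}\chi_j(A)$, with
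\begin{equation}\label{chi}
\chi_j(A)=\ip{Y^{-1}\Psi}{E\pi_jF\,YA\Omega}.
\end{equation}

It remains to identify the term $j=1$. All other $\varepsilon_j$ have positive imaginary part, so \eqref{easy} forces $\varepsilon_1=0$ and $\Ran E\pi_1=\mathbb C\Omega$. Since $Y\Omega=\Omega$, we get $\chi_1(A)=\ip{\Psi}{\Omega}\,\ell(A)$ with $\ell(A)$ independent of $\Psi$. The space $\Dom(Y^{-1})$ is dense and $\|\alpha^t_{\sigma,\lambda}(A)\|=\|A\|$, so \eqref{almost} shows that $\alpha^t_{\sigma,\lambda}(A)\Omega\to\ell(A)\Omega$ weakly as $t\to\infty$. Applying elements of $\fm'$ and using that $\fm'\Omega$ is dense, we conclude that $\alpha^t_{\sigma,\lambda}(A)\to\ell(A)\one$ in the weak operator topology. The state $\omega_{\beta,\sigma,\lambda}$ is normal and invariant, hence $\ell(A)=\omega_{\beta,\sigma,\lambda}(A)$. This proves \eqref{exp} for $\sigma>0$.

Let $\sigma=0$. We may assume $N\ge2$, since for $N=1$ the model does not depend on $\sigma$. Now $M=\lambda^2\Lambda$ is diagonal. We set $\varepsilon_{a,b}=\lambda^2\delta_{a,b}$ and $\varepsilon_a=0$, and define $\chi_{a,b}$ and $\chi_0$ by \eqref{chi} with $Q_{a,b}$ and $Q_0$ in place of $\pi_j$. Then \eqref{exp} holds whenever $\sum_{a\ge2}\chi_a=\chi_0-\omega_0(\one)\,\omega_{\beta,0,\lambda}$. For instance, let $\chi_2$ be the right side and $\chi_a=0$ for $a>2$. \qed

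\appendix
\section{Proof of Proposition \ref{ff}}\label{app}

By the Paley--Wiener theorem, $f\in\Dom(y)\cap\Dom(y^{-1})$ if and only if $f$ extends to an $L^2(S^2)$-valued analytic function on $|\im z|<\theta$ whose $\fh$-norms on horizontal lines are bounded. By A1, $g_\beta$ has such an extension to every strip narrower than $|\im z|<\theta_0$. So we only need to treat $h$.

Let $\beta'=(1+\epsilon)\beta$. By A2 and \eqref{glue}, $\e^{-\beta'u}g_\beta\in\fh$. The analytic functions $f_\pm(z)=\exp\big(-\beta'(z\pm\ii z^2/\theta_0)\big)g_\beta(z)$ satisfy
\[
|f_\pm(u\pm\ii v)|=\e^{-\beta'(1-2v/\theta_0)u}\,|g_\beta(u\pm\ii v)|,\qquad0\le v\le\theta_0/2.
\]
In particular they are square integrable on the lines $v=0$ and $v=\theta_0/2$. For compactly supported $\phi\in\fh$, the analytic function $z\mapsto\ip{\phi}{f_\pm(\cdot+z)}$ grows at most exponentially in the strip $0\le\pm\im z\le\theta_0/2$. On the boundary it is bounded by $C\|\phi\|$, with $C$ independent of $\phi$. By the Phragm\'en--Lindel\"of principle the same bound holds inside, so $\|f_\pm(\cdot\pm\ii v)\|\le C$ for $0\le v\le\theta_0/2$.

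Define $\theta\in(0,\theta_0/2)$ by $\beta'(1-2\theta/\theta_0)=\beta$. For $0\le v\le\theta$ and all real $u$, we have $\e^{-\beta u}\le1+\e^{-\beta'(1-2v/\theta_0)u}$. Hence $h(z)=\e^{-\beta z}g_\beta(z)$ has bounded $\fh$-norms on the horizontal lines of $|\im z|\le\theta$. \qed

\end{document}
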